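\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\theoremname}{}
\newtheorem{namedtheorem}[theorem]{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\HFK}{\widehat{HFK}}

\begin{document}
\title[Positive braids, torus knots, and knot Floer homology]{Positive Braids, Torus Knots, and the Next-to-top Term of Knot Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cheng and Hedden's formula for the next-to-top term of the knot Floer homology of a positive braid link. It uses nothing about the skein triangle beyond its exactness. The point is that inserting a crossing into a positive braid cannot decrease the rank of knot Floer homology in Maslov grading zero, and enough insertions produce a torus knot, for which that rank is one.
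\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The knot Floer homology \cite{OSknot,Rthesis} of an oriented link $L\subset S^3$ is a vector space $\bigoplus_{m,a}\HFK_m(L,a)$ over $\F=\mathbb{Z}/2\mathbb{Z}$, with a Maslov grading $m$ and an Alexander grading $a$. For a fibered knot of genus $g$, the \emph{top term} $\HFK(K,g)$ has rank one, and the \emph{next-to-top term} $\HFK(K,g-1)$ bounds the number of fixed points of the monodromy \cite{Ni}. Cheng and Hedden determined the next-to-top term for all closures of positive braids, and deduced that prime knots of this kind have fixed-point free monodromy. Their formula involves four numbers:

\smallskip
$|L|$, the number of components;

$g(L)$, the least value of $\frac12(|L|-\chi(\Sigma))$ over Seifert surfaces $\Sigma$, connected or not;

$s(L)$, the number of split factors;

$p(L)$, the total number of non-trivial prime summands of the split factors.
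\smallskip

\noindent We use the integer Maslov grading of \cite{OSlink}, and write $\F[m]$ for a copy of $\F$ in Maslov grading $m$.

\begin{theorem}[{\cite[Theorem 1.1]{CH}}]\label{main}
If $L$ is the closure of a positive braid, then
\[
\HFK(L,g(L)-1)\cong \F^{\,p(L)+|L|-s(L)}[-1]\otimes(\F[0]\oplus\F[-1])^{\otimes (s(L)-1)}.
\]
\end{theorem}

The proof in \cite{CH} is an induction which applies the skein exact triangle at a square $\sigma_i^2$, as Van Buskirk \cite{Buskirk} and Ito \cite{Ito} had done with the skein relation for link polynomials. The difficulty is that exactness leaves two possible answers at each step, according to whether one map out of a copy of $\F$ vanishes. To decide, Cheng and Hedden lift the triangle to filtered chain maps and identify the induced maps with those of a surgery triangle for connected sums of $S^1\times S^2$. They use fiberedness and the invariant $\tau_{top}$ of \cite{HR} to control the top term, and add a statement about the canceling differential to the inductive hypothesis. Cheng's extension to fibered positive links \cite{Cheng} also carries cycles of a filtered complex through its induction. Kubota \cite{Kubota} treats diagonal knots by grid homology, but not every positive braid knot is diagonal \cite{CK}.

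We keep the induction on squares and dispense with all of the filtered theory. The wrong answer has an extra generator in Maslov grading zero, and we exclude it in advance:

\begin{proposition}\label{zero}
If $L$ is the closure of a positive braid, then $\bigoplus_a\HFK_0(L,a)$ has dimension at most one.
\end{proposition}

This is proved by making the braid longer rather than shorter. A diagram with one negative crossing has no homology in positive Maslov gradings, so inserting a positive crossing gives an injection in grading zero. After enough insertions we reach a torus knot. The only Floer-theoretic inputs to the whole argument are the exactness of the skein triangle, the product formulae, and the homology of torus knots and the Hopf link. The top term is computed along the way.

The closest earlier argument is that of Cheng and Kubota \cite[Lemma 2.3]{CK}. They obtain Proposition \ref{zero} as a consequence of the proof in \cite{CH}, deduce from it the vanishing in Maslov grading one for $3$-braids with one negative crossing, and use the resulting injection in \cite[Proposition 2.4]{CK}. We prove the vanishing first, directly, and run the implication the other way. An analogous vanishing theorem for HOMFLY-PT homology is due to Borodzik and Manikandan \cite{BM}. Two of our devices are classical: descending diagrams, as used for polynomials of positive links in \cite{CromwellHom}, and the completion of a braid to a torus knot, as used for genus bounds in \cite{Rudolph,Livingston}.

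\subsection*{Organization} Section \ref{sec2} collects what we need about braid words. Section \ref{sec3} proves Proposition \ref{zero} and then Theorem \ref{main}. Section \ref{sec4}, which is not needed for either, returns to the canceling differential and poses a question.

\section{Positive Braid Words}\label{sec2}

A \emph{positive word} on $n$ strands is a word $w$ in the Artin generators $\sigma_1,\dots,\sigma_{n-1}$, without inverses. We denote its closure by $L_w$. If $w$ has length $c$, then Seifert's algorithm gives a surface of Euler characteristic $n-c$. This is maximal by Bennequin's inequality \cite{Bennequin}, so
\begin{equation}\label{genus}
2g(L_w)=c-n+|L_w|.
\end{equation}

Call $w$ \emph{split} if some generator is missing from it. Then $L_w$ is a split union of the closures of two positive words on fewer strands.

Call $w$ \emph{composite} if it is not split and, for some $2\le k\le n-1$, erasing all letters other than $\sigma_{k-1}$ and $\sigma_k$ leaves a cyclic permutation of a word $\sigma_{k-1}^a\sigma_k^b$. In this case we may cyclically permute $w$ so that every $\sigma_{k-1}$ precedes every $\sigma_k$, and then commute all letters $\sigma_j$ with $j<k$ to the front. Thus $L_w$ is a connected sum of the closures of positive words on $k$ and $n-k+1$ strands.

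If $w$ is neither split nor composite and has length at least two, its closed braid diagram is connected and has no nugatory crossing or decomposing circle. Cromwell's theorem on visual primeness therefore takes the following form.

\begin{theorem}[\cite{Cromwell}; see also \cite{Ozawa}]\label{visual}
If a positive word $w$ is not split, then $s(L_w)=1$. If moreover $w$ is not composite and has length at least two, then $p(L_w)=1$.
\end{theorem}

The next lemma is well known (compare \cite{Buskirk}), and we include its proof. A \emph{square} is a pair of equal adjacent letters.

\begin{lemma}\label{square}
By braid relations, a positive word on $n\ge2$ strands can be changed into one which either contains a square or contains $\sigma_{n-1}$ at most once.
\end{lemma}

\begin{proof}
We induct on $n$, the case $n=2$ being clear. Suppose that no equivalent positive word contains a square, and choose one with the fewest letters $\sigma_{n-1}$. If there are two or more, it has a segment $\sigma_{n-1}v\sigma_{n-1}$ with $v$ a word on $n-1$ strands. By induction we may assume that $v$ contains $\sigma_{n-2}$ at most once. The other letters of $v$ commute with $\sigma_{n-1}$, and moving them aside produces either $\sigma_{n-1}^2$ or $\sigma_{n-1}\sigma_{n-2}\sigma_{n-1}=\sigma_{n-2}\sigma_{n-1}\sigma_{n-2}$. Both contradict our choice.
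\end{proof}

\section{Knot Floer Homology in the Top Two Gradings}\label{sec3}

We first state three standard facts. Write $\HFK_m(L)=\bigoplus_a\HFK_m(L,a)$. The homology of the unknot is $\F$ in bigrading $(m,a)=(0,0)$. That of the positive Hopf link is the space $J$ with dimensions $1,2,1$ in bigradings $(0,1)$, $(-1,0)$, $(-2,-1)$.

\begin{named}{Skein Exact Triangle}[\cite{OSknot,OSes}, {\cite[Chapter 9]{OSS}}]\label{skein}
Let $L_-$ and $L_0$ be obtained from $L_+$ by changing and by orientedly smoothing a positive crossing. Put
\[
X=\begin{cases}\HFK(L_0)&\text{if }|L_0|=|L_+|+1,\\ \HFK(L_0)\otimes J&\text{if }|L_0|=|L_+|-1.\end{cases}
\]
For each Alexander grading $a$ there is an exact sequence
\[
\cdots\to X_m(a)\to\HFK_m(L_+,a)\to\HFK_m(L_-,a)\to X_{m-1}(a)\to\cdots.
\]
\end{named}

\begin{named}{Product Formulae}[\cite{OSknot,OSlink}]\label{product}
As bigraded vector spaces,
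\begin{align*}
\HFK(L'\#L'')&\cong\HFK(L')\otimes\HFK(L''),\\
\HFK(L'\sqcup L'')&\cong\HFK(L')\otimes\HFK(L'')\otimes(\F[0]\oplus\F[-1]),
\end{align*}
where the last factor lies in Alexander grading zero.
\end{named}

\begin{named}{Torus Knots}[{\cite[Theorem 1.2]{OSlens}}]\label{torus}
A knot with a positive lens space surgery, in particular a positive torus knot $T$, has knot Floer homology of dimension at most one in each Maslov grading.
\end{named}

We begin with the vanishing statement.

\begin{lemma}\label{vanish}
If $L$ has a diagram with at most one negative crossing, then $\HFK_m(L)=0$ for all $m>0$.
\end{lemma}

\begin{proof}
Call a link \emph{bounded} if it satisfies the conclusion. The unknot is bounded, and by \ref{product} so is its split union with a bounded link. Since $J$ lies in non-positive Maslov gradings, \ref{skein} shows that $L_+$ is bounded whenever $L_-$ and $L_0$ are.

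We prove that $L$ is bounded whenever it has a diagram together with an arc $\gamma\subset L$, traversed in the direction of $L$, such that
\begin{enumerate}
\item[(a)] at every crossing that $\gamma$ visits, its first visit is on the over-strand;
\item[(b)] $\gamma$ visits every negative crossing.
\end{enumerate}
This suffices: take for $\gamma$ a short arc passing over the negative crossing, or a short arc away from the crossings if none is negative.

We induct on the number of unvisited crossings and, when that is fixed, on $|L|$. Prolong $\gamma$ forwards along its component $K$ until it either closes up or is about to enter an unvisited crossing. This preserves (a) and (b).

If $\gamma$ closes up, then by (a) the component $K$ is descending and lies above all the others, so it is an unknot split from them. If $L\neq K$, deleting $K$ leaves a diagram whose crossings are exactly the unvisited ones, all positive by (b). With a new short arc, this diagram has the same number of unvisited crossings and fewer components. So $L\setminus K$ is bounded, and hence so is $L$.

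Otherwise $\gamma$ arrives at an unvisited crossing, which is positive. If it arrives on the over-strand, prolong it through the crossing and apply the inductive hypothesis. If it arrives on the under-strand, form the skein triple with $L_+=L$ at this crossing. In $L_-$ prolong $\gamma$ through the crossing, now on the over-strand, and in $L_0$ leave $\gamma$ as it is. Both satisfy (a) and (b) with one fewer unvisited crossing. So $L_-$ and $L_0$ are bounded, and hence so is $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
Let $L_0$ be the closure of a positive word, and obtain $L_\pm$ by inserting $\sigma_i^{\pm1}$ at any one place in that word. Lemma \ref{vanish} gives $\HFK_1(L_-)=0$, so $X_0\to\HFK_0(L_+)$ is injective. As $J$ has a generator in Maslov grading zero, $X_0$ contains a copy of $\HFK_0(L_0)$ in both cases of \ref{skein}. Therefore
\begin{equation}\label{monotone}
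\dim\HFK_0(L_0)\le\dim\HFK_0(L_+).
\end{equation}
Any positive word of length $c$ on $n$ strands can be enlarged by such insertions to $(\sigma_1\cdots\sigma_{n-1})^k$ for any $k\ge c$: complete each letter to a copy of $\sigma_1\cdots\sigma_{n-1}$, and append further copies. For $k$ coprime to $n$ the closure is a positive torus knot, so \eqref{monotone} and \ref{torus} give the result.
\end{proof}

We now compute the top two terms together. Set
\[
r(L)=p(L)+|L|-s(L),\qquad P_L=\sum_{m,a}\dim\HFK_m(L,a)\,u^{-m}t^{\,g(L)-a},
\]
and write $P\equiv Q$ if $P-Q$ involves only powers $t^j$ with $j\ge2$. Theorem \ref{main} is the coefficient of $t$ in the following statement.

\begin{theorem}\label{both}
If $L$ is the closure of a positive braid, then
\[
P_L\equiv(1+u)^{s(L)-1}\bigl(1+r(L)\,ut\bigr).
\]
\end{theorem}

\begin{proof}
The formula holds for the unknot, where $P_L=1$ and $r=0$, and for the positive Hopf link, where $P_L=(1+ut)^2$ and $r=2$. Let $L=L_w$, where $w$ is a positive word of length $c$ on $n\ge2$ strands. We induct on $n+c$, and may assume that $w$ has the form given by Lemma \ref{square}.

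\smallskip
\noindent\textbf{Reductions.} If $\sigma_{n-1}$ occurs exactly once, a Markov destabilization reduces $n+c$. If $w$ is split or composite, then $L$ is a split union or connected sum of two links to which the inductive hypothesis applies. Under either operation $g$ and $r$ add, the former by \eqref{genus}. Under connected sum $s-1$ adds and $P$ multiplies, by \ref{product}. Under split union $s-1$ gains a further $1$ and $P$ a further factor $1+u$. So the formula holds for $L$.

We may thus assume that $w$ is neither split nor composite and, after a cyclic permutation, that $w=\sigma_i^2v$. If $\sigma_i$ does not occur in $v$, then $n=2$, since otherwise $w$ would be composite, and $L$ is the Hopf link.

\smallskip
\noindent\textbf{The skein step.} Suppose that $\sigma_i$ occurs in $v$, and consider the skein triple
\[
L_+=L,\qquad L_0=L_{\sigma_iv},\qquad L_-=L_v.
\]
The word $v$ is not split. The word $\sigma_iv$ has length at least two and is neither split nor composite, because shortening $\sigma_i^2$ to $\sigma_i$ affects neither property. By Theorem \ref{visual}, all three links have $s=1$, while $r(L)=|L|$ and $r(L_0)=|L_0|$.

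Put $g=g(L)$. By \eqref{genus} we have $g(L_-)=g-1$, so by induction
\begin{equation}\label{minus}
\HFK(L_-,a)=0\ \text{ for }a\ge g,\qquad \HFK(L_-,g-1)\cong\F[0].
\end{equation}
If $|L_0|=|L|+1$, then $g(L_0)=g$ and $P_{L_0}\equiv1+(|L|+1)ut$. If $|L_0|=|L|-1$, then $g(L_0)=g-1$ and $P_{L_0}\equiv1+(|L|-1)ut$; tensoring with $J$ raises the top Alexander grading by one and multiplies this polynomial by $(1+ut)^2$. In both cases
\begin{equation}\label{smooth}
X(a)=0\ \text{ for }a>g,\qquad X(g)\cong\F[0],\qquad X(g-1)\cong\F^{|L|+1}[-1].
\end{equation}

For $a\ge g$, exactness and \eqref{minus} give $\HFK(L,a)\cong X(a)$. So $\HFK(L)$ vanishes above $g$, and $\HFK(L,g)\cong\F[0]$. This generator uses up the one dimension allowed by Proposition \ref{zero}, and therefore
\[
\HFK_0(L,g-1)=0.
\]
For $m\ne0,-1$, the group $\HFK_m(L,g-1)$ lies between two zero terms of the exact sequence, by \eqref{minus} and \eqref{smooth}. What remains of the sequence is
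\[
0=\HFK_0(L,g-1)\to\F\to\F^{|L|+1}\to\HFK_{-1}(L,g-1)\to0.
\]
Hence $\HFK(L,g-1)\cong\F^{|L|}[-1]$, and $P_L\equiv1+r(L)\,ut$.
\end{proof}

\section{Related Results and Questions}\label{sec4}

The induction in \cite[Theorem 3.5]{CH} also records the rank of the canceling differential $\partial_L$ on the next-to-top term. We had no need for this rank, but it can be read off afterwards. We treat non-split links, and define $\partial_L$ by the multi-pointed complex of \cite{OSlink}. Cheng and Hedden use the knotification instead. The two definitions coincide for knots, and are compared for links in \cite[Section 5]{HR}.

\begin{proposition}
For a non-split positive braid link $L$ of genus $g$, after a filtered change of basis, $\partial_L$ has rank $p(L)$ on $\HFK(L,g-1)$.
\end{proposition}

\begin{proof}
Let $\ell=|L|$. We recall from \cite{OSlink} that the minus complex $(C,\partial)$ of $L$ is free over $\F[U_1,\dots,U_\ell]$ and filtered by the total Alexander grading, and that each $U_i$ has bigrading $(-2,-1)$. Its homology is $\F[U]$, generated in Maslov grading zero, and setting all $U_i=0$ gives a complex with homology $(\F[0]\oplus\F[-1])^{\otimes(\ell-1)}$. After the usual cancellations, $C$ is generated by $\HFK(L)$ and $\partial$ reduces to $\partial_L$ modulo the $U_i$.

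By the results of Section \ref{sec3}, $C$ vanishes in positive Maslov gradings and $C_0$ is spanned by one element $\theta$, of Alexander grading $g$. Since $H_0(C)\ne0$, we have $\partial\theta=0$, so neither complex has non-zero boundaries in grading $-1$. Consequently $\partial$ is injective on $C_{-1}=\HFK_{-1}(L)$, and the kernel $Z$ of $\partial_L$ on this space has dimension $\ell-1$.

If $0\neq x\in Z$, then $\partial x$ is a non-zero combination of the elements $U_i\theta$, which have Alexander grading $g-1$. So $x$ has filtration level at least $g-1$. As $\HFK_{-1}(L,a)=0$ for $a\ge g$, a filtered change of basis places $Z$ inside $\HFK(L,g-1)$. By Theorem \ref{main}, it has codimension $p(L)$ there.
\end{proof}

The proof of \eqref{monotone} applies to any crossing of any positive diagram. Thus $\dim\HFK_0\le1$ for every link obtained by smoothing crossings in a positive diagram of a torus knot. The bound fails for some fibered positive knots, such as $10_{154}$ (see \cite{Cheng}).

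\begin{question}
Which positive links have $\dim\HFK_0(L)=1$? Can they be recognized from their positive diagrams?
\end{question}

\end{document}
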